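\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
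\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hL}{\widehat L}
\newcommand{\ha}{\widehat{\mathfrak a}}
\newcommand{\tL}{\widetilde L}
\newcommand{\tR}{\widetilde R}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Rigidity in nullity at least three]{Rigidity and quantization of extended affine Lie algebras of nullity at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all formal deformations of the enveloping algebra of a toroidal Lie algebra in $n\ge 3$ variables. More generally, we do so for the core of any maximal extended affine Lie algebra of nullity $n\ge 3$ whose centreless core is finitely generated over its centroid. Every deformation is a twist by vector fields. We deduce that none of these extended affine Lie algebras can be quantized.
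\end{abstract}
\maketitle

\section{Introduction}

Quantum groups of finite type, quantum affine algebras \cite{Dr1} and quantum toroidal algebras \cite{GKV} have a common description. Their classical limits are the enveloping algebras of a simple Lie algebra $\g$, of a central extension of $\g[t^{\pm1}]$, and of a central extension of $\g[t_1^{\pm1},t_2^{\pm1}]$. These Lie algebras are cores of extended affine Lie algebras (EALAs) of nullity $0$, $1$ and $2$. EALAs exist in every nullity \cite{AABGP,Ne}. The basic examples of cores are the toroidal Lie algebras, that is, the universal central extensions of $\g[t_1^{\pm1},\dots,t_n^{\pm1}]$.

In order to quantize the remaining EALAs of nullity $2$, Chen, Jing, Kong and Tan introduced twisted quantum affinizations \cite{CJKT1}. In \cite{CJKT2} they obtained a quantum algebra with the correct classical limit for every maximal EALA of nullity $2$. There they also posed the problem of finding quantum algebras for all maximal EALAs \cite[Sect.~1.2]{CJKT2}. For higher nullity, Gao, Jing, Xia and Zhang defined quantum $N$-toroidal algebras by generators and relations \cite{GJXZ}, but we know of no PBW theorem for these or for any other candidate. This leaves a basic question: does an EALA of nullity at least $3$ have a flat quantization?

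We show that the answer is no. Sect.~2 introduces the Lie algebras $\hL$ that we study and a weak notion of quantization. It asks only for a graded flat deformation of the associative algebra $U(\hL)$ in which a single affine subalgebra of rank one becomes a quantum affine algebra. No presentation and no coproduct is assumed. Sect.~3 states the two main results for nullity $n\ge3$. First, every formal deformation of $U(\hL)$ is a twist by vector fields (Theorem \ref{thm:rigid}). Second, no quantization exists (Theorem \ref{thm:nogo}). They are proved in Sects.~4 and 5. The results cover all toroidal Lie algebras and all maximal EALAs of nullity $n\ge 3$, except for one family of type $A$: those coordinatized by a quantum torus with a parameter of infinite order. We do not treat that family, nor EALAs which are not maximal.

The bound $3$ has a geometric source. If $L$ consists of $\g$-valued functions on a variety $X$ of dimension $n$, then $L\ot L$ consists of functions on $X\times X$. Besides the cup products of vector fields, the cohomology of $L$ with these coefficients contains classes supported on the diagonal, and these begin in degree $n$. For $n=1$ they include the cobracket of the Yangian. For $n=2$ they lie in degree $2$, where they can deform the product. For $n\ge3$ they lie too high to do so.

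This mechanism is familiar from Schlessinger's rigidity theorem for quotient singularities \cite{Sch} and from the deformation theory of crossed products \cite{Et}. The closest result on enveloping algebras that we know is Costello's uniqueness theorem for deformations of the enveloping algebra of matrix differential operators on a line \cite{Cos}, which belongs to the two-dimensional case. For untwisted algebras, the cohomology with adjoint coefficients used below goes back to Cathelineau and Zusmanovich \cite{Cat,Zu}. The invariant forms in the proof of Lemma \ref{lem:local} are adapted from the study of central extensions in \cite{NW,JW}.

All vector spaces and unadorned tensor products are over $\C$. The letter $T$ denotes an arbitrary vector space, regarded as a trivial module. We write $U_{\le k}(\cdot)$ for the PBW filtration and $\cyc$ for a sum over the cyclic permutations of three arguments.

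\section{Multiloop algebras and their quantizations}

This section fixes the Lie algebras under consideration and defines their quantizations.

Let $\tR$ be the coordinate ring of a smooth irreducible affine variety of dimension $n\ge1$. Let a finite group $G$ act freely on this variety, and by automorphisms on a finite dimensional simple Lie algebra $\g$. Set
\[
R=\tR^G,\qquad X=\Spec R,\qquad W=\Der R,\qquad L=(\g\ot\tR)^G .
\]
By Galois descent, $L$ is a finitely generated projective $R$-module and $L\ot_R\tR=\g\ot\tR$. Hence $L$ is perfect, and a nonzero invariant form $\kappa$ on $\g$ induces a nondegenerate form $\kappa:L\times L\to R$. Derivations of $R$ extend uniquely to $\tR$, so $W$ acts on $L$. Put $Z=\Omega^1_R/dR$, and let $\hL=L\oplus Z$ be the central extension with cocycle
\[
\omega(u,v)=\overline{\kappa(u,dv)} .
\]
The Lie algebra $W$ acts on $\hL$, by Lie derivatives on $Z$. We make three assumptions.
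\begin{itemize}
\item[(C1)] There are $t_1,\dots,t_n\in R$ whose differentials form a basis of $\Omega^1_R$. The dual basis of $W$ is denoted by $\partial_1,\dots,\partial_n$.
\item[(C2)] $\g^G$ contains an $\fsl_2$-triple. Its semisimple element is denoted by $h$, and $\kappa$ is scaled so that $\kappa(h,h)=1$.
\item[(C3)] $\hL$ is the universal central extension of $L$.
\end{itemize}
Note that $[ah,bh]=\overline{a\,db}$ in $\hL$ for $a,b\in R$. By \cite{Kas}, (C1)--(C3) hold if $G=1$ and $R$ is a polynomial or Laurent polynomial ring.

Let $\cE$ be an EALA in the sense of \cite{Ne}, with core $\cE_c$ and root lattice $\Gamma$. It is called \emph{maximal} if $\cE_c$ is centrally closed. We call it \emph{fgc} if $\cE_c$ modulo its centre is a finitely generated module over its centroid. This holds unless that quotient is $\fsl_{\ell+1}$ over a quantum torus with a parameter of infinite order \cite[Remark 1.4.3]{ABFP}.

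\begin{lem}\label{lem:eala}
The core of a maximal fgc EALA of nullity $n\ge1$ is a Lie algebra $\hL$ satisfying {\rm(C1)--(C3)}, with $\dim X=n$. Its $\Gamma$-grading extends to $\hL\rtimes W$, with $W$ in isotropic degrees.
\end{lem}

\begin{proof}
By the realization theorem \cite[Theorem 3.3.1]{ABFP}, the centreless core is a multiloop Lie torus $L=(\g\ot\tR)^G$. Here $\tR$ is a Laurent polynomial ring in $n$ variables, $G$ multiplies the variables by roots of unity, and $\g^G$ is simple. The grading is given by a Cartan subalgebra of $\g^G$ and by the degree in $\tR$. Condition (C3) for multiloop Lie tori is proved in \cite{Sun}.
\end{proof}

A \emph{formal deformation} of an algebra $A$ is an associative $\C[[\hbar]]$-bilinear product $\sum_{m\ge0}\hbar^m\mu_m$ on $A[[\hbar]]$, where $\mu_0$ is the product of $A$. Thus deformations are flat by definition. An \emph{equivalence} is an isomorphism which is the identity modulo $\hbar$. If $A$ is graded, a deformation is \emph{graded} if all $\mu_m$ have degree zero.

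Let $(a_{ij})_{i,j=0,1}$ be the generalized Cartan matrix of type $A_1^{(1)}$ or $A_2^{(2)}$, so that $(a_{01},a_{10})$ is $(-2,-2)$ or $(-1,-4)$. Let $\ha$ be the derived Kac--Moody algebra, with Chevalley generators $e_i,f_i,h_i$. For $1\ne q\in1+\hbar\C[[\hbar]]$, put $q_1=q$, and put $q_0=q$ or $q_0=q^4$ respectively. The Drinfeld--Jimbo relations are
\begin{equation}\label{eq:DJ}
\begin{gathered}
{[H_i,H_j]}=0,\qquad [H_i,E_j]=a_{ij}E_j,\qquad [H_i,F_j]=-a_{ij}F_j,\\
[E_i,F_j]=\delta_{ij}\frac{q_i^{H_i}-q_i^{-H_i}}{q_i-q_i^{-1}},\\
\sum_{r=0}^{1-a_{ij}}(-1)^r\begin{bmatrix}1-a_{ij}\\ r\end{bmatrix}_{q_i}Y_i^{1-a_{ij}-r}Y_jY_i^r=0\qquad(i\ne j,\ Y=E,F).
\end{gathered}
\end{equation}

\begin{de}\label{de:quant}
An \emph{affine subalgebra of rank one} of $\cE_c$ is a homomorphism $\iota:\ha\to\cE_c$ with the following two properties. It sends $e_i,f_i$ to nonzero root vectors of roots $\pm\be_i$, where $\be_0,\be_1$ are nonisotropic and linearly independent. Its image contains every nonisotropic root space whose root lies in $\Q\be_0+\Q\be_1$.

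A \emph{quantization} of $\cE$ is a $\Gamma$-graded formal deformation of $U(\cE_c)$ such that, for at least one such $\iota$ and some $q\neq1$, the elements $\iota(e_i),\iota(f_i),\iota(h_i)$ have homogeneous lifts satisfying \eqref{eq:DJ}.
\end{de}

\begin{rem}
The quantum affine algebras are quantizations in this sense. In a twisted quantum affinization \cite{CJKT1,CJKT2}, the currents attached to one vertex satisfy the relations of Drinfeld's realization of type $A_1^{(1)}$ or $A_2^{(2)}$. By \cite{Dr1,Da} they yield a solution of \eqref{eq:DJ}. So in nullity $2$ these algebras, with the degree derivations omitted, satisfy Definition \ref{de:quant} whenever they are flat. Their flatness is not needed here.
\end{rem}

\section{Deformations of $U(\hL)$}

In this section we recall twists and state the main results. Write $U=U(\hL)$ and $\cZ=\Sym Z\subset U$. The subalgebra $\cZ$ is central and stable under $W$.

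Set $\cP^p=\cZ\ot U(W)^{\ot p}$. An element $z\ot D_1\ot\cdots\ot D_p$ defines the Hochschild cochain
\[
(a_1,\dots,a_p)\longmapsto z\,D_1(a_1)\cdots D_p(a_p)
\]
of $U$. The insertion $\circ_i$ of one such cochain into the $i$-th argument of another is computed by the Leibniz rule, and the resulting formulas define operations on $\cP$ itself. They make $\cP[1]$ a dg Lie algebra which maps to the Hochschild complex of $U$. This is the algebra of polydifferential operators of the Lie algebroid $\cZ\ot W$ over $\cZ$ \cite{Xu,Cal}. Its differential is the $\cZ$-linear extension of the cobar differential of the coalgebra $U(W)$. Hence $H^p(\cP)=\cZ\ot\Lambda^pW$ by \cite[Proposition 2.2]{Dr2}. Up to nonzero scalars, the induced map to Hochschild cohomology is
\begin{equation}\label{eq:cup}
\cZ\ot\Lambda^pW\longrightarrow HH^p(U),\qquad z\ot\xi_1\wedge\cdots\wedge\xi_p\longmapsto z\,\xi_1\cup\cdots\cup\xi_p .
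\end{equation}

A \emph{twist} is an element $\cF=\sum_\nu z_\nu\ot D_\nu\ot D'_\nu\in\cP^2[[\hbar]]$ such that $\cF\equiv1\ot1\ot1$ modulo $\hbar$ and $\cF\circ_1\cF=\cF\circ_2\cF$. It defines a formal deformation $U_\cF$ with product
\[
a*b=\sum_\nu z_\nu D_\nu(a)D'_\nu(b).
\]
For example, on a torus the twist $\exp(\hbar\,t_1\partial_1\ot t_2\partial_2)$ rescales the product by a bicharacter of the grading.

\begin{thm}\label{thm:rigid}
Assume {\rm(C1)--(C3)} and $n\ge3$.
\begin{enumerate}
\item The map \eqref{eq:cup} is bijective for $p\le2$ and injective for $p=3$.
\item Every formal deformation of $U$ is equivalent to $U_\cF$ for some twist $\cF$. In the setting of Lemma \ref{lem:eala}, if the deformation is graded, then $\cF$ and the equivalence can be chosen of degree zero.
\end{enumerate}
\end{thm}

\begin{coro}\label{cor:embed}
Under the same assumptions, every formal deformation of $U$ embeds in the undeformed algebra $U(\hL\rtimes W)[[\hbar]]$, by a homomorphism which is the inclusion modulo $\hbar$. For a graded deformation the embedding can be chosen of degree zero.
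\end{coro}

\begin{proof}
Define $\Phi(a)=\sum_\nu z_\nu D_\nu(a)\cdot D'_\nu$. Fix $a,b\in U$, and consider the linear map
\[
\cP^3\to U(\hL\rtimes W),\qquad z\ot D\ot D'\ot D''\mapsto zD(a)D'(b)\cdot D''.
\]
It sends $\cF\circ_1\cF$ to $\Phi(a*b)$ and $\cF\circ_2\cF$ to $\Phi(a)\Phi(b)$.
\end{proof}

\begin{thm}\label{thm:nogo}
A maximal fgc EALA of nullity $n\ge3$ has no quantization.
\end{thm}

\begin{rem}
Consider any graded $\hbar$-adically complete algebra with classical limit $U(\cE_c)$, for $\cE$ as in Theorem \ref{thm:nogo}. Suppose it satisfies the quantum affine relations at one vertex, in the sense of Definition \ref{de:quant}. Then it has $\hbar$-torsion. So the PBW theorem fails for it, however the other relations are chosen.
\end{rem}

Our method also shows how little room there is in nullity $2$. Outside type $A$, the first order deformations modulo twists embed in a free $\cZ\ot R$-module of rank one.

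\begin{prop}\label{prop:two}
Assume {\rm(C1)--(C3)}, that $n=2$, and that $\g$ is not of type $A$. Then there is an exact sequence
\[
0\longrightarrow\cZ\ot\Lambda^2W\longrightarrow HH^2(U)\longrightarrow\cZ\ot\Lambda^2_RW .
\]
\end{prop}

\section{Proof of Theorem \ref{thm:rigid}}

We use the standard identification $HH^\bullet(U)=H^\bullet(\hL,U)$, where $\hL$ acts by commutators. The submodules $U_k=\cZ\cdot U_{\le k}(\hL)$ satisfy
\[
U_0=\cZ,\qquad U_k/U_{k-1}=\Sym^kL\ot\cZ .
\]
So we begin with the cohomology of $L$ with coefficients in $L^{\ot k}\ot T$. Until further notice $n\ge1$ is arbitrary.

Fix $k\ge1$ and put $\cO=R^{\ot k}$. Let $I\subset\cO$ be the ideal of the set of points $(x_1,\dots,x_k)\in X^k$ having two equal entries; for $k=1$ we have $I=\cO$. For $0\ne f\in I$, put
\[
B=\tR^{\ot k}[f^{-1}],\qquad V=\g^{\ot k}\ot B\ot T .
\]
The $L$-module $V$ is a localization of $(\g\ot\tR)^{\ot k}\ot T$, and $V^{G^k}=L^{\ot k}[f^{-1}]\ot T$. Let $\g_m=\g\ot\C[s_1,\dots,s_n]/(s)^m$. It acts on $\g$ through evaluation at $s=0$.

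\begin{lem}\label{lem:local}
For $p\le2$, Taylor expansion induces an isomorphism
\[
\varinjlim_m H^p(\g_m^{\oplus k},\g^{\ot k})\ot B\ot T\ \cong\ H^p(L,V).
\]
\end{lem}

\begin{proof}
Put $\cR=R\ot B$ and $\cL=L\ot B$. Then $H^\bullet(L,V)$ is the cohomology of $\cL$ as a Lie algebra over $B$. Let $J_i$ be the kernel of the map $\cR\to B$ given by the $i$-th inclusion $R\to B$. These ideals are pairwise comaximal, since $f$ is invertible. Put $J=J_1\cdots J_k$ and $\fn_m=J^m\cL$. Then $[\fn_l,\fn_m]=\fn_{l+m}$, and $\fn_1$ acts trivially on $V$. Taylor expansion with respect to the $\partial_i$ identifies $\cL/\fn_m$ with $\g_m^{\oplus k}\ot B$. In particular $V^\cL=0$.

If $b$ is a $1$-cochain and $db$ is inflated from $\cL/\fn_m$, then $b$ vanishes on $[\fn_m,\fn_1]=\fn_{m+1}$. This gives bijectivity for $p=1$ and injectivity for $p=2$. It remains to show that every abelian extension $0\to V\to\fe\to\cL\to0$ comes from some $\cL/\fn_m$.

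For $u,v\in\fn_1$, let $\la u,v\ra\in\fe$ be the bracket of any lifts of $u$ and $v$. For $x\in\cL$ with lift $\tilde x$, we have
\begin{equation}\label{eq:jac}
[\tilde x,\la u,v\ra]=\la[x,u],v\ra+\la u,[x,v]\ra .
\end{equation}
If $x\in\fn_1$, the left side equals $\la x,[u,v]\ra$.

For $a\in\cR$, put $\sigma_a(u,v)=\la au,v\ra-\la u,av\ra\in V$. Apply the identity
\[
\la[u,v],w\ra=\la u,[v,w]\ra-\la v,[u,w]\ra
\]
to $(au,v,w)$ and to $(u,v,aw)$, and subtract. This gives $\sigma_a([u,v],w)=\sigma_a(u,[v,w])$, so $\sigma_a$ is an invariant form on $\fn_1$. Invariance implies $\sigma_a(gu,v)=\sigma_a(u,gv)$ for $g\in\cR$ and $u\in[\fn_1,\fn_1]=\fn_2$. Hence, for $g\in J$, $u\in\fn_2$, $v\in\fn_1$ and $x\in\cL$,
\[
x\cdot\sigma_a(gu,v)=\sigma_a([gx,u],v)+\sigma_a(u,[gx,v])=0 .
\]
Since $V^\cL=0$, we obtain
\begin{equation}\label{eq:bal}
\la au,v\ra=\la u,av\ra\qquad(a\in\cR,\ u\in\fn_3,\ v\in\fn_1).
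\end{equation}

Write $J=\cR^r/N$. The kernel of multiplication $J\ot_\cR J^m\to\cR$ is $(N\cap J^m\cR^r)/J^mN$. By the Artin--Rees lemma, we can fix $m\ge4$ with $N\cap J^m\cR^r\subset J^3N$. As $\cL$ is flat over $\cR$, the kernel of $J\ot_\cR\fn_m\to\cL$ then maps to zero in $J\ot_\cR\fn_3$.

By \eqref{eq:jac}, $\la\fn_m,\fn_1\ra$ is an ideal of $\fe$, and it maps onto $\fn_{m+1}$. It suffices to show that it meets $V$ trivially. Let $\zeta=\sum_i\la g_iu_i,v_i\ra\in V$, where $g_i\in J$, $u_i\in\fn_{m-1}$ and $v_i\in\fn_1$. Then $\sum g_i[u_i,v_i]=0$, so $\sum g_i\ot[u_i,v_i]=0$ in $J\ot_\cR\fn_3$. By \eqref{eq:jac} and \eqref{eq:bal},
\[
x\cdot\zeta=\sum_i\big(\la[g_ix,u_i],v_i\ra+\la u_i,[g_ix,v_i]\ra\big)=\sum_i\la g_ix,[u_i,v_i]\ra .
\]
The map $g\ot w\mapsto\la gx,w\ra$ is well defined on $J\ot_\cR\fn_3$, by \eqref{eq:bal}. Thus $x\cdot\zeta=0$ for all $x\in\cL$, and so $\zeta=0$.
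\end{proof}

If $\g=\fsl_N$ with $N\ge3$, let $x\circ y$ be the traceless part of $(xy+yx)/2$. Otherwise put $x\circ y=0$. It is well known that $\Hom_\g(\g\ot\g,\g)$ is spanned by the bracket and $\circ$.

\begin{lem}\label{lem:jets}
We have $H^0(\g_m,\g)=0$. For $m\ge2$, the maps $u\mapsto\frac{\partial u}{\partial s_i}(0)$ form a basis of $H^1(\g_m,\g)$. Every class in $\varinjlim H^2(\g_m,\g)$ is represented by a cocycle of the form
\[
(u,v)\longmapsto\sum_{i,j}\pi_{ij}\,\frac{\partial u}{\partial s_i}(0)\circ\frac{\partial v}{\partial s_j}(0),\qquad\pi_{ij}=-\pi_{ji}\in\C .
\]
\end{lem}

\begin{proof}
It suffices to use $\g$-equivariant cochains, and then the first two claims are immediate. An equivariant $2$-cocycle has the form
\[
(xa,yb)\longmapsto\phi(a,b)[x,y]+\psi(a,b)\,x\circ y,
\]
with $\phi$ symmetric and $\psi$ antisymmetric. For $\fsl_N$, the automorphism $x\mapsto-x^{\mathrm t}$ fixes the first summand and negates the second. So both summands are cocycles.

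Evaluate the cocycle identity of the first summand on $xa,xb,zc$, where $[x,[x,z]]\ne0$. We get
\[
a(0)\phi(b,c)+\phi(a,bc)=b(0)\phi(a,c)+\phi(ac,b).
\]
So $\phi$ defines a commutative square-zero extension of the polynomial ring $\C[s]$, and this extension splits. Thus $\phi(a,b)=a(0)\lambda(b)+\lambda(a)b(0)-\lambda(ab)$ for a functional $\lambda$, which necessarily kills $(s)^{m+1}$. The first summand is therefore a coboundary on $\g_{m+1}$.

Evaluate the cocycle identity of the second summand on $E_{12}a$, $E_{21}b$ and $(E_{11}+E_{22}-2E_{33})c$. We get $\psi(ab,c)=a(0)\psi(b,c)+b(0)\psi(a,c)$. Hence $\psi$ is a biderivation at $0$.
\end{proof}

Combine the two lemmas with the K\"unneth formula and take $G^k$-invariants. This gives the following result.

\begin{coro}\label{cor:open}
{\rm(1)} We have $H^0(L,L\ot T)=0$ and $H^1(L,L\ot T)=W\ot T$. Every class in $H^2(L,L\ot T)$ is represented by an $L\ot T$-valued cocycle
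\begin{equation}\label{eq:typeA}
(u,v)\longmapsto\sum_{i,j}\pi_{ij}\,\partial_iu\circ\partial_jv,\qquad\pi_{ij}=-\pi_{ji}\in\tR\ot T .
\end{equation}

{\rm(2)} For $0\ne f\in I$, the space $H^p(L,L^{\ot k}[f^{-1}]\ot T)$ vanishes if $p\le2$ and $p<k$. For $p=k=2$, the cup product identifies it with $(W\ot W)[f^{-1}]\ot T$.
\end{coro}

We now cross the diagonals. This is where the dimension of $X$ enters.

\begin{prop}\label{prop:diag}
Let $k\ge2$. Then $H^0(L,L^{\ot k}\ot T)=0$, and the following hold.
\begin{enumerate}
\item If $n=1$, then $H^1(L,\Sym^kL\ot T)=0$.
\item If $n\ge2$, then $H^1(L,L^{\ot k}\ot T)=0$. If moreover $k\ge3$, then $H^2(L,L^{\ot k}\ot T)=0$.
\item If $n\ge3$, the cup product gives $H^2(L,\Sym^2L\ot T)=\Lambda^2W\ot T$. If $n=2$, there is in addition a direct summand $\Lambda^2_RW\ot T$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M=L^{\ot k}\ot T$; it is a projective $\cO$-module. The ideal $I$ has height $n$, so it contains a regular sequence $f_1,\dots,f_n$. By prime avoidance we may take each $f_i$ invariant under permutations of the factors. The \v Cech complex of this sequence is an exact sequence of $L$-modules
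\[
0\to M\to C^0\to\cdots\to C^{n-1}\to C^n=M\ot_\cO Q\to0 .
\]
Here $Q=H^n_{(f_1,\dots,f_n)}(\cO)$ is local cohomology. For $i<n$, the module $C^i$ is a finite sum of localizations $M[f^{-1}]$ with $0\ne f\in I$.

By Corollary \ref{cor:open}, $H^0(L,C^i)=H^1(L,C^i)=0$ for $i<n$. Split the sequence into short exact sequences. We find that $H^0(L,M)=0$. If $n=1$, then $H^1(L,M)=(C^1)^L$. If $n\ge2$, then $H^1(L,M)=0$, and the kernel of $H^2(L,M)\to H^2(L,C^0)$ is $(C^2)^L$ for $n=2$ and zero for $n\ge3$.

Let $n\ge2$. For $k\ge3$ we have $H^2(L,C^0)=0$. For $k=2$, the image of $H^2(L,M)$ lies in the kernel of $H^2(L,C^0)\to H^2(L,C^1)$. By Corollary \ref{cor:open} and the exactness of the \v Cech complex of $W\ot W$, this kernel is $W\ot W\ot T$. All of its elements are attained by cup products. The flip of $L\ot L$ sends $\xi\cup\eta$ to $-\eta\cup\xi$, so the symmetric part is $\Lambda^2W\ot T$.

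It remains to compute $(C^n)^L$. Let $N=L^{\ot k}/L\cdot L^{\ot k}$, a finitely generated $\cO$-module. Its fibre at $(x_1,\dots,x_k)$ vanishes if some $x_i$ differs from all the other entries. In particular a power of $I$ kills $N$. Since $L$ is self-dual over $R$, it follows that
\[
(C^n)^L=\Hom_\cO(N,Q)\ot T=\Ext^n_\cO(N,\cO)\ot T .
\]
For $k\ge3$ the support of $N$ has codimension at least $2n$, so this space is zero. Let $k=2$. Invariant bilinear maps on a perfect Lie algebra are balanced over its centroid, so $\kappa$ induces $N\cong R$. Then $\Ext^n_\cO(N,\cO)=\Lambda^n_RW$ is the determinant of the normal bundle of the diagonal, on which the flip acts by $(-1)^n$. All the assertions follow.
\end{proof}

For an $L$-module $M$, the Hochschild--Serre spectral sequence of $Z\subset\hL$ has $E_2^{p,q}=\Hom(\Lambda^qZ,H^p(L,M))$. Therefore:
\begin{equation}\label{eq:infl}
\parbox{0.85\textwidth}{if $H^p(L,M)=0$ for all $p<r$, then $H^p(L,M)\to H^p(\hL,M)$ is bijective for $p\le r$ and injective for $p=r+1$.}
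\end{equation}

\begin{lem}\label{lem:inj}
For every $p$, the cup product map $\Lambda^pW\ot T\to H^p(L,\Sym^pL\ot T)$ is injective.
\end{lem}

\begin{proof}
Restrict cochains to the abelian subalgebra $Rh$, and compose them with $\kappa(h,\cdot)^{\ot p}:L^{\ot p}\to R^{\ot p}$. This kills all coboundaries. It sends the cocycle of an alternating tensor $\theta\in W^{\ot p}\ot T$ to
\[
(a_1h,\dots,a_ph)\longmapsto\sum_\sigma\operatorname{sgn}(\sigma)\,\theta(a_{\sigma(1)}\ot\cdots\ot a_{\sigma(p)}).
\]
Evaluate this at distinct points $x_1,\dots,x_p$. We may choose $a_i$ with arbitrary differential at $x_i$ and zero differential at the other points. So if the expression vanishes, then $\theta$ vanishes at $(x_1,\dots,x_p)$. Hence $\theta=0$.
\end{proof}

A cocycle with values in $U$ need not take values in any one $U_k$. The next lemma allows us to treat all $k$ at once.

\begin{lem}\label{lem:fp}
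There are a finitely presented Lie algebra $\tL$ and a surjection $\tL\to L$, with kernel $K$, such that for all $k\ge2$ every derivation $\tL\to L^{\ot k}\ot T$ vanishes on $K$.
\end{lem}

\begin{proof}
The eigenspaces of $\ad h$ with nonzero eigenvalue generate an ideal of $L$. It is an $R$-submodule and is nonzero in every fibre, so it equals $L$. These eigenspaces are finitely generated over $R$, and $\ad(ah)$ acts on each of them as a nonzero multiple of $a$. Since $R$ is a finitely generated algebra, so is the Lie algebra $L$. Hence $L$ is generated by a finite set $\Sigma$ of eigenvectors $u$, with eigenvalues $j_u\in\Z\setminus\{0\}$.

In the free Lie algebra on $\Sigma$, choose lifts $h_r$ of $t_1^rh$ for $r=0,1,2$. For $u,v\in\Sigma$, put $\Theta=j_v\ad h_1\ot1-j_u\,1\ot\ad h_1$. Let $\tL$ be the quotient by the relations
\begin{gather}
[h_r,h_{r'}]=0,\qquad[h_0,u]=j_uu,\qquad[h_1,[h_1,u]]=j_u[h_2,u],\label{eq:fp1}\\
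[\,\cdot\,,\cdot\,]\big(\Theta^s(u\ot v)\big)=0\qquad(1\le s\le6).\label{eq:fp2}
\end{gather}
All of them hold in $L$.

Let $\K$ be the fraction field of $\tR^{\ot k}$. Let $\fs=\fs_1\oplus\cdots\oplus\fs_k$ be the sum of $k$ copies of $\g\ot\K$, acting on $V'=\g^{\ot k}\ot\K$. It is enough to treat derivations with values in $V'$. Such a derivation is a homomorphism $\varphi:\tL\to\fe=\fs\ltimes V'$ lifting the evaluation map $\tL\to L\to\fs$.

Let $\tau_i\in\K$ be $t_1$ placed in the $i$-th factor. These elements are algebraically independent. The commuting operators $\ad\varphi(h_r)$ decompose $\fe$ into joint generalized eigenspaces $\fe_{\mathbf m}$, $\mathbf m\in\Z^k$, with eigenvalues $\sum_im_i\tau_i^r$. This is a Lie algebra grading. If $\varphi(u)$ has a nonzero component in $\fe_{\mathbf m}$, then \eqref{eq:fp1} gives
\[
\sum m_i=j_u,\qquad\Big(\sum m_i\tau_i\Big)^2=j_u\sum m_i\tau_i^2 .
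\]
So $\mathbf m=j_u\varepsilon_i$ for some standard basis vector $\varepsilon_i$. Write accordingly $\varphi(u)=\sum_iu_i$.

We claim that $[u_i,v_l]=0$ for $i\ne l$. The operator $\ad\varphi(h_1)$ is semisimple on $V'$ and on $\fe/V'$. So $\Theta$ has Jordan blocks of size at most $3$ on $\fe\ot_\K\fe$. The vectors $u_i\ot v_l$ and $u_l\ot v_i$ have generalized eigenvalues $\pm j_uj_v(\tau_i-\tau_l)$, which are distinct and nonzero. Hence some polynomial in $\Theta$, of degree at most $6$ and without constant term, fixes the first vector and kills the second. Apply this polynomial in \eqref{eq:fp2} and take the component of degree $j_u\varepsilon_i+j_v\varepsilon_l$. This proves the claim.

Let $\fe_i$ be the $\K$-subalgebra generated by the $u_i$, $u\in\Sigma$. It maps onto $\fs_i$, and different $\fe_i$ commute. So $\fe_i\cap V'$ is killed by $\fs_l$ for $l\ne i$, and is therefore zero. Thus $\sum_i\fe_i$ maps isomorphically onto $\fs$. It contains $\varphi(\tL)$, whence $\varphi(K)=0$.
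\end{proof}

\begin{prop}\label{prop:high}
If $n\ge2$ and $m\ge2$, then $H^p(\hL,U/U_m)=0$ for $p\le2$.
\end{prop}

\begin{proof}
The symmetrization map $\Sym\hL\to U$ is $\cZ$-linear and equivariant. So $N=U/U_m$ is a direct sum of $L$-modules $N_d$, where $N_d$ has a finite filtration with quotients $\Sym^kL\ot\Sym^{d-k}Z$, $m<k\le d$. By Proposition \ref{prop:diag}, $H^p(L,N_d)=0$ for $p\le2$. As $L$ is finitely generated, $H^0(L,N)=H^1(L,N)=0$.

For any $L$-module $M$ there is an exact sequence
\[
H^1(\tL,M)\to\Hom_L(K/[K,K],M)\to H^2(L,M)\to H^2(\tL,M).
\]
Take $M=L^{\ot k}\ot T$ with $k\ge3$. The first map is zero by Lemma \ref{lem:fp}, and the third term is zero. So the second term is zero. This vanishing passes to direct summands, extensions and direct sums, and hence holds for $M=N$. Thus $H^2(L,N)$ embeds in $H^2(\tL,N)$.

Since $\tL$ is finitely presented, $H^2(\tL,N)=\bigoplus_dH^2(\tL,N_d)$. The components of a class coming from $L$ come from $H^2(L,N_d)=0$. Therefore $H^2(L,N)=0$, and we conclude by \eqref{eq:infl}.
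\end{proof}

It remains to deal with $U_1$. Let $P$ be a multilinear map from copies of $R$ to a projective $R$-module. We call $P$ a \emph{differential operator} if it is a finite sum of products of derivatives of its arguments, with coefficients in that module. Equivalently, for some $m$ its value at each point depends only on the $m$-jets of the arguments there. The terms of top total order define its \emph{symbol}, a polynomial in one covector for each argument.

\begin{lem}\label{lem:sep}
Let $z_1,\dots,z_r\in\cZ$ be linearly independent, and let $P_1,\dots,P_r$ be differential operators with values in $\Omega^1_R$. If $\sum_m\overline{P_m}\,z_m=0$ identically in $\cZ$, then $dP_m=0$ for all $m$.
\end{lem}

\begin{proof}
Choose a finite dimensional $Z_0\subset Z$ with all $z_m\in\Sym Z_0$. The hypothesis forces $\overline{P_m}$ to take values in $Z_0$. So $dP_m$ takes values in the finite dimensional space $dZ_0\subset\Omega^2_R$. Choose a finite set $X_0\subset X$ on which no nonzero element of $dZ_0$ vanishes. Given $x\notin X_0$, we can change the first argument so that it keeps its jet at $x$ and vanishes to high order on $X_0$. The new value of $dP_m$ vanishes on $X_0$, and so is zero. Hence the old value vanishes at $x$.
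\end{proof}

\begin{prop}\label{prop:linear}
If $n\ge3$, then $H^2(\hL,U_1)=0$.
\end{prop}

\begin{proof}
Write $U_1=\cZ\oplus(L\ot\cZ)$, and let $c_0+c_1$ be a cocycle, decomposed accordingly. Extend $\omega$ $\cZ$-linearly. The cocycle identity reads
\begin{align}
\cyc u\cdot c_1(v,w)&=\cyc c_1([u,v],w),\label{eq:c1}\\
\cyc\omega(u,c_1(v,w))&=\cyc c_0([u,v],w),\label{eq:c0}
\end{align}
with brackets taken in $\hL$. By (C3), $H^2(\hL,\cZ)=0$. So it suffices to show that $c_1$ is a coboundary.

For $z\in Z$, \eqref{eq:c1} shows that $D_z=c_1(z,\cdot)$ is a derivation $\hL\to L\ot\cZ$. By Corollary \ref{cor:open} and \eqref{eq:infl}, after subtracting a coboundary we may assume that $D_z\in W\ot\cZ$ for all $z$. Write $D_{a,b}=D_{\overline{a\,db}}$, so that $D_{a,b}=-D_{b,a}$.

\emph{Step 1: $D=0$.} Evaluate \eqref{eq:c1} on $a_1h,a_2h,a_3h$ and apply $\kappa(h,\cdot)$. This gives
\begin{equation}\label{eq:D1}
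\cyc D_{a_1,a_2}(a_3)=0 .
\end{equation}
Evaluate \eqref{eq:c0} on $z,ah,bh$. This gives $c_0(z,z')=D_z\cdot z'$ for $z'=\overline{a\,db}$, where $W$ acts on $Z$ by Lie derivatives. Since $c_0$ is antisymmetric,
\begin{equation}\label{eq:D2}
D_z\cdot z'+D_{z'}\cdot z=0\quad\text{in }\cZ .
\end{equation}

We first check that $D_{a,b}$ is a differential operator in $(a,b)$. Let $\fm$ be the maximal ideal of a point $x$. By \eqref{eq:D1}, $D_{a,b}$ vanishes at $x$ if $a,b\in\fm^2$. For $a_1,\dots,a_4\in\fm$, consider the class of $a_1a_2a_3\,da_4$ modulo $\fm^2d\fm^2$. It is symmetric in $a_2,a_3$ and antisymmetric in $a_3,a_4$, so it is zero. Thus $D_{a,b}$ vanishes at $x$ whenever $a\in\fm^3$. By antisymmetry, its value at $x$ depends only on the $2$-jets of $a$ and $b$.

In particular $D$ involves only finitely many elements of a basis of $\cZ$. Suppose that one of its coefficients $D'$, with values in $W$, is nonzero. By \eqref{eq:D2} and Lemma \ref{lem:sep},
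\begin{equation}\label{eq:D3}
d\big(i_{D'_{a,b}}(da'\wedge db')+i_{D'_{a',b'}}(da\wedge db)\big)=0,
\end{equation}
where $i$ denotes contraction. Let $v(\al,\be)$ be the symbol of $D'$ at a point where it is nonzero. It is a tangent vector, polynomial and antisymmetric in the covectors $\al,\be$. Take the symbol of \eqref{eq:D3}, with covectors $\al,\be,\al,\ga$ for $a,b,a',b'$. Writing $v=v(\al,\be)$ and $v'=v(\al,\ga)$, we get
\[
(2\al+\be+\ga)\wedge\Big(\al(v)\ga+\al(v')\be-\big(\ga(v)+\be(v')\big)\al\Big)=0 .
\]
As $n\ge3$, generic $\al,\be,\ga$ are linearly independent. Hence, identically,
\[
\al(v)=\al(v')=-\tfrac12\big(\ga(v)+\be(v')\big).
\]
Setting $\ga=\al$ gives $v'=0$, so $\al(v(\al,\be))=0$ for all $\al,\be$. It follows that $\ga(v(\al,\be))$ is antisymmetric in $\be,\ga$, and hence in all three variables. By the symbol of \eqref{eq:D1}, its cyclic sum is zero. Thus $v=0$, a contradiction.

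\emph{Step 2.} Now $c_1$ is a cocycle on $L$, so we may assume that it has the form \eqref{eq:typeA} with $T=\cZ$. We are done unless $\g=\fsl_N$ with $N\ge3$. Taking $u\in Z$ in \eqref{eq:c0} shows that $c_0(Z,\hL)=0$. For $u\in L$ and $a_i\in R$, the brackets $[a_iu,a_ju]$ lie in $Z$. So \eqref{eq:c0} gives
\[
\cyc\omega\big(a_1u,c_1(a_2u,a_3u)\big)=0 .
\]
Let $\pi$ be a coefficient of $(\pi_{ij})$ with respect to a basis of $\cZ$, viewed as a bivector field on $\Spec\tR$. Apply Lemma \ref{lem:sep}, and take the terms of order four in $a_1,a_2,a_3$. At every point of $\Spec\tR$ we obtain
\[
\kappa(u,u\circ u)\cyc\pi(\be,\ga)\,\al\wedge(\be+\ga)=0 .
\]
The value of $u$ at the point is arbitrary, and the cubic form $\kappa(u,u\circ u)$ is nonzero. For independent $\al,\be,\ga$, the coefficient of $\al\wedge\be$ gives $\pi(\be,\ga)=\pi(\ga,\al)$. This identity then holds for all covectors, and $\al=0$ gives $\pi=0$.
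\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
(1) We write $H^p(\cdot)$ for $H^p(\hL,\cdot)$ and use \eqref{eq:infl} freely. The $p$-fold cup products take values in $U_p$. Modulo $U_{p-1}$ they are the cup products of Lemma \ref{lem:inj}, with $T=\cZ$.

By Propositions \ref{prop:diag} and \ref{prop:high}, $H^0(U/U_1)=H^1(U/U_1)=0$. Also $H^1(\cZ)=0$, while $H^0(U_1/U_0)=0$ and $H^1(U_1/U_0)=\cZ\ot W$. This settles $p=0$ and $p=1$.

By Proposition \ref{prop:high}, $H^2(U)=H^2(U_2)$. By Proposition \ref{prop:linear}, this space embeds in $H^2(U_2/U_1)$, which is $\cZ\ot\Lambda^2W$ by Proposition \ref{prop:diag}. This settles $p=2$.

Finally, $H^2(U/U_3)=0$, so $H^3(U_3)$ embeds in $H^3(U)$. The composite $\cZ\ot\Lambda^3W\to H^3(U_3)\to H^3(U_3/U_2)$ is injective by Lemma \ref{lem:inj}.

(2) Let $\mu=\sum\hbar^m\mu_m$ be a deformation. Suppose that modulo $\hbar^m$ it is given by an element $\cF=\sum_{i<m}\hbar^i\cF_i$ which satisfies the twist equation modulo $\hbar^m$. The coefficient of $\hbar^m$ in $\cF\circ_1\cF-\cF\circ_2\cF$ is a cocycle in $\cP^3$. Associativity of $\mu$ says that its image in the Hochschild complex is, up to sign, the coboundary of $\mu_m$. By injectivity for $p=3$, there is $\cF_m\in\cP^2$ such that $\cF+\hbar^m\cF_m$ is a twist modulo $\hbar^{m+1}$.

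Then $\mu_m-\cF_m$ is a Hochschild cocycle. By surjectivity for $p=2$, it is the sum of a cocycle in $\cP^2$ and the coboundary of a linear map $\psi$. Add the cocycle to $\cF_m$, and remove the coboundary by the equivalence $1\pm\hbar^m\psi$. Now $\mu$ and $\cF$ agree modulo $\hbar^{m+1}$. The process converges $\hbar$-adically. In the graded case, replace each chosen cochain by its component of degree zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We claim that $H^2(\hL,U_1)=0$ here as well. Define $D$ as in the proof of Proposition \ref{prop:linear}. Since $\g$ has rank at least $2$, the $R$-module of all $w\in L$ with $[h,w]=0$ and $\kappa(h,w)=0$ is nonzero. Evaluate \eqref{eq:c1} on $ah,bh,w$, and project to the kernel of $\ad h$. We find $D_{a,b}(w)=[w,y]$, with $y$ independent of $w$. The right side is $R$-linear in $w$, so $D=0$. Then $c_1$ is a coboundary by Corollary \ref{cor:open}, because $\circ$ vanishes. This proves the claim.

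As above, $HH^2(U)$ now embeds in $H^2(\hL,U_2/U_1)$. By Proposition \ref{prop:diag}, the latter is $\cZ\ot(\Lambda^2W\oplus\Lambda^2_RW)$. The image contains the first summand, and the result follows.
\end{proof}

\section{Proof of Theorem \ref{thm:nogo}}

We use Corollary \ref{cor:embed} to reduce the theorem to a statement in nullity $1$.

Let $\fa$ be the quotient of $\ha$ by its centre. It is either $\fsl_2[t^{\pm1}]$ or the twisted loop algebra of $\fsl_3$ \cite[Chapters 7, 8]{Kac}. So it is an algebra $L$ as in Sect.~2, with $n=1$. Let $\fw$ be the corresponding algebra $W$. By Corollary \ref{cor:open}, $\Der\fa=\fa\rtimes\fw$. Put
\[
\cB=U(\fa\rtimes\fw),\qquad\cB_m=U(\fa)\cdot U_{\le m}(\fw).
\]
As an $\ha$-module, $\cB_m/\cB_{m-1}=U(\fa)\ot\Sym^m\fw$, with trivial action on the second factor. For $\theta=\sum_i\xi_i\ot Q_i\in\fw\ot\Sym^m\fw$, define a $1$-cochain by $b_\theta(u)=\sum_i\xi_i(u)Q_i\in\cB_m$. Here $Q_i$ is viewed in $U(\fw)$ by symmetrization.

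\begin{lem}\label{lem:koszul}
We have $H^1(\ha,\cB)=0$. Every derivation $\ha\to\cB/\cB_0$ is, up to an inner one, of the form $b_\theta$ with $\theta\in\fw\ot\fw$.
\end{lem}

\begin{proof}
The algebra $\ha$ is finitely generated and perfect. So Corollary \ref{cor:open}, Proposition \ref{prop:diag} and \eqref{eq:infl} give $H^1(\ha,U(\fa)\ot T)=\fw\ot T$. By Lemma \ref{lem:inj} and \eqref{eq:infl}, the cup product $\Lambda^2\fw\ot T\to H^2(\ha,U(\fa)\ot T)$ is injective.

Let $b$ be a derivation into $\cB$ or $\cB/\cB_0$. It takes values in some $\cB_m$. After subtracting an inner derivation, $b\equiv b_\theta$ modulo $\cB_{m-1}$ for some $\theta\in\fw\ot\Sym^m\fw$. View $\theta$ as a polynomial $1$-form on the dual of $\fw$, with de Rham differential $d\theta$. For $Q\in\Sym^{l}\fw$ and $u\in\fa$, we have
\begin{equation}\label{eq:kos}
[Q,u]\equiv b_{dQ}(u)\pmod{\cB_{l-2}} .
\end{equation}
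It follows that the coboundary of $b_\theta$ takes values in $\cB_{m-1}$. Modulo $\cB_{m-2}$ it is, up to sign, the cup product cocycle of $d\theta\in\Lambda^2\fw\ot\Sym^{m-1}\fw$.

Suppose that $m\ge2$, or that $b$ is a derivation into $\cB$. Then this cocycle is a coboundary, so $d\theta=0$. By the Poincar\'e lemma, $\theta=dQ$ with $Q\in\Sym^{m+1}\fw$. By \eqref{eq:kos}, subtracting the inner derivation $[Q,\cdot]$ lowers $m$. Both claims follow by induction.
\end{proof}

From now on we write $e,f,h,p$ for the images of $e_1,f_1,h_1,e_0$ in $\fa$. Let $M=\Sym^3\fa$, and consider the semidirect product $\fa\ltimes\ep M$, where $\ep M$ is an abelian ideal.

\begin{lem}\label{lem:cubic}
There are no lifts $E,F,H,P\in\fa\ltimes\ep M$ of $e,f,h,p$ which satisfy
\begin{equation}\label{eq:r1}
\begin{gathered}
{[H,E]}=2E,\qquad[H,F]=-2F,\qquad[E,F]=H+\tfrac{\ep}{6}h^3,\\
[H,P]=a_{10}P,\qquad[F,P]=0,
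\end{gathered}
\end{equation}
together with
\begin{equation}\label{eq:r2}
\begin{cases}
(\ad P)^3E=4\ep\,p^2[p,e]&\text{in type }A_1^{(1)},\\
(\ad P)^2E=16\ep\,p^2e&\text{in type }A_2^{(2)}.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
\emph{Type $A_1^{(1)}$.} Here $p=f\ot t$. Put $j=f\ot(t-1)$, $h'=h\ot(t-1)$ and $J=P-F$. Let $M'\subset M$ be the span of the products whose total order of vanishing at $t=1$ is at least $2$. From \eqref{eq:r1} we get $[F,J]=0$, $[J,H]=2J$, and
\[
[F,E]=-H-\tfrac\ep6h^3,\qquad(\ad F)^2E=-2F-\ep h^2f,\qquad(\ad F)^3E=-4\ep hf^2 .
\]
Hence $[J,(\ad F)^2E]=-4\ep hfj$. Moreover, $(\ad J)^2[F,E]$ and $(\ad J)^3E$ lie in $\ep M'$, because in each term elements of total order at least $2$ act on $M$. By the binomial formula,
\[
(\ad P)^3E\equiv-\ep(4hf^2+12hfj)\pmod{\ep M'} .
\]
On the other hand,
\[
4p^2[p,e]=-4(f+j)^2(h+h')\equiv-(4hf^2+8hfj+4f^2h')\pmod{M'} .
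\]
So \eqref{eq:r2} gives $hfj-f^2h'\in M'$, which is false.

\emph{Type $A_2^{(2)}$.} Evaluate at $t=1$, so that $\fa$ is replaced by $\fsl_3$ and $M$ by $\Sym^3\fsl_3$. We may take
\[
e=E_{12}+E_{23},\quad f=2(E_{21}+E_{32}),\quad h=2(E_{11}-E_{33}),\quad p=E_{31}.
\]
Put $y=\frac16(eh^2+2e^2f)$. Then $[y,f]=\frac16h^3$, so $e+\ep y,\,f,\,h$ satisfy the first line of \eqref{eq:r1}. Any two solutions differ by a derivation $\fsl_2\to M$, which is inner. So we may assume that $E=e+\ep y$, $F=f$ and $H=h$.

Write $P=p+\ep y'$. By the second line of \eqref{eq:r1}, $y'$ lies in the sum $M_4$ of the five-dimensional irreducible $\fsl_2$-submodules of $M$. Thus \eqref{eq:r2} gives
\begin{equation}\label{eq:last}
(\ad p)^2y-16p^2e\in\fsl_3\cdot M_4 .
\end{equation}

For $v\in\C^3$, the cubic function $x\mapsto\det(v,xv,x^2v)$ on $\fsl_3$ is a functional on $M$. These functionals span an $\fsl_3$-submodule of $M^*$ isomorphic to $\Sym^3\C^3$. Its $\fsl_2$-constituents have dimensions $7$ and $3$. So they all vanish on $\fsl_3\cdot M_4$. For the first basis vector $v$, the function is
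\[
\lambda=x_{21}^2x_{32}+x_{21}x_{31}(x_{33}-x_{22})-x_{23}x_{31}^2 .
\]
We pair it with $M$ by differentiation. Put $g=[p,e]=E_{32}-E_{21}$. Since $[p,h]=4p$ and $[p,g]=[p,f]=0$, we have
\[
(\ad p)^2y=\tfrac16(16ghp+32p^2e+4g^2f).
\]
Now $\lambda(ghp)=2$, $\lambda(p^2e)=-2$ and $\lambda(g^2f)=-4$. So $\lambda$ takes the value $-8+32\ne0$ on the element in \eqref{eq:last}, a contradiction.
\end{proof}

\begin{prop}\label{prop:nolift}
The images of $e_i,f_i,h_i$ in $\cB$ have no lifts to $\cB[[\hbar]]$ satisfying \eqref{eq:DJ} with $q\ne1$.
\end{prop}

\begin{proof}
Suppose that such lifts exist. Let $\ep=(\log q)^2$, and let $r$ be its order in $\hbar$. The relations \eqref{eq:DJ} are invariant under $q\mapsto q^{-1}$. So each of them has the form $\rho=\ep\rho'+O(\ep^2)$, where $\rho$ is a defining relation of $\ha$ and $\rho'$ is a noncommutative polynomial in the generators.

If the lifts agree with the generators modulo $\hbar^l$ for some $l<r$, then their coefficients of $\hbar^l$ define a derivation $\ha\to\cB$. By Lemma \ref{lem:koszul}, it can be removed by a conjugation. So we may assume that each generator $x$ lifts to $x+\ep b(x)$ modulo $\hbar^{r+1}$, with $b(x)\in\cB$.

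Extend $b$ to a derivation from the free Lie algebra on the generators to $\cB$. Then $b(\rho)=\rho'\in U(\fa)$ for each relation $\rho$. Hence $b$ induces a derivation $\ha\to\cB/\cB_0$. By Lemma \ref{lem:koszul}, after one more conjugation we have $b(x)=b_\theta(x)+b'(x)$ on the generators, with $\theta\in\fw\ot\fw$ and $b'(x)\in U(\fa)$. Extend $b'$ to a derivation of the free Lie algebra too.

The coboundary of $b_\theta$ is a cup product of derivations, and takes values in $U_{\le2}(\fa)$. So $b_\theta$ is a derivation $\ha\to\cB/U_{\le2}(\fa)$. Therefore $b'(\rho)\equiv\rho'$ modulo $U_{\le2}(\fa)$ for each $\rho$.

Project $b'$ to the summand $\Sym^3\fa$ of $U(\fa)$. We have
\begin{gather*}
\frac{q^H-q^{-H}}{q-q^{-1}}=H+\frac\ep6(H^3-H)+O(\ep^2),\\
q^2+1+q^{-2}=3+4\ep+O(\ep^2),\qquad q^4+q^{-4}=2+16\ep+O(\ep^2).
\end{gather*}
So the resulting lifts of $e,f,h,p$ to $\fa\ltimes\ep\Sym^3\fa$ satisfy \eqref{eq:r1} and \eqref{eq:r2}. This contradicts Lemma \ref{lem:cubic}.
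\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Suppose that $\cE$ has a quantization, with $\iota$ and $\be_0,\be_1$ as in Definition \ref{de:quant}. Write $\cE_c=\hL$ as in Lemma \ref{lem:eala}, and put $\fD=\hL\rtimes W$. By Corollary \ref{cor:embed}, the elements $\iota(e_i),\iota(f_i),\iota(h_i)$ have homogeneous lifts to $U(\fD)[[\hbar]]$ which satisfy \eqref{eq:DJ}.

Choose a homomorphism $\ell:\Gamma\to\mathbb R$ with kernel $\Gamma\cap(\Q\be_0+\Q\be_1)$. Decompose $\fD=\fD_-\oplus\fD_0\oplus\fD_+$ according to the sign of $\ell$. The lifts have coefficients in the subalgebra $U(\fD)_0$ on which $\ell$ is zero. By the PBW theorem,
\[
U(\fD)_0=U(\fD_0)\oplus\big(U(\fD)\fD_+\big)_0,
\]
and the second summand is a two-sided ideal. So we have the Harish-Chandra homomorphism $U(\fD)_0\to U(\fD_0)$.

By Definition \ref{de:quant}, $\iota(\ha)$ contains all homogeneous components of $\fD_0$ of nonisotropic degree. It is generated by such components, so it is an ideal of $\fD_0$. The kernel of $\iota$ is a graded ideal containing no $e_i$ or $f_i$, and is therefore central \cite{Kac}. So $\iota(\ha)$ modulo its centre is $\fa$, and the adjoint action gives a homomorphism $\fD_0\to\Der\fa=\fa\rtimes\fw$.

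The composite $U(\fD)_0\to U(\fD_0)\to\cB$ carries our lifts to lifts of the Chevalley generators in $\cB[[\hbar]]$ satisfying \eqref{eq:DJ}. This contradicts Proposition \ref{prop:nolift}.
\end{proof}

\end{document}
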